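\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\,}

\begin{document}

\title{Convexification of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

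\begin{abstract}
We study compact Riemannian manifolds with boundary whose sectional curvature and second fundamental form are bounded below, with no condition on the intrinsic curvature of the boundary. We show that, after normalization, an explicit conformal change turns every such manifold into an Alexandrov space with curvature $\ge-20$. We deduce the local structure and the topological stability of limit spaces away from thin points. We also bound the simplicial volume of the double by the volume of the non-collapsed part, which solves a problem of Yamaguchi and Zhang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For $n\ge2$, we write $\ca M(n)$ for the class of compact connected Riemannian $n$-manifolds $(M,g)$ with nonempty smooth boundary such that
\begin{equation}\label{eq:class}
K_M\ge-1,\qquad \Pi_{\pa M}\ge-1.
\end{equation}
Here $K_M$ is the sectional curvature and $\Pi_{\pa M}$ is the second fundamental form. Arbitrary lower bounds $K_M\ge\kappa$ and $\Pi_{\pa M}\ge-\lambda$ reduce to \eqref{eq:class} by rescaling.

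The convergence theory of Wong \cite{Wo} and of Yamaguchi and Zhang \cite{YZ1,YZ2} enters Alexandrov geometry by gluing a warped collar to $M$. The boundary is a slice of the collar, so the theory needs a third bound, on the intrinsic curvature $K_{\pa M}$ from below. This bound does not follow from \eqref{eq:class}. By the Gauss equation, it is lost when the boundary is sharply convex in one direction and slightly concave in another, as along a thin curved tube. The paper \cite{YZ2} closes by asking whether its obstruction to collapse survives without the third bound.

Our aim is to give a substitute for the collar that works on all of $\ca M(n)$. The results are as follows.

\head{Convexification.}
The substitute is a conformal change by a function that measures how thick $M$ is near a given point.

\begin{defn}\label{defn:scale}
For $x\in M$, put $h(x):=\min\{\dist(x,\pa M),1\}$ and
\begin{equation}\label{eq:w}
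w(x):=\max_{o\in M}\bigl\{h(o)-|o,x|^2\bigr\},\qquad \rho(x):=\sqrt{w(x)}.
\end{equation}
We call $\rho$ the \emph{thickness scale} of $M$.
\end{defn}

\begin{thm}\label{thm:main}
For every $M\in\ca M(n)$, the function $\rho$ is $3$-Lipschitz, satisfies $0<\rho\le1$, and
\[
\hat M:=(M,\rho^{-2}g)
\]
is an Alexandrov space with curvature $\ge-20$. Moreover, $\rho^{-2}g$ is a uniform limit of smooth metrics on $M$ with sectional curvature $>-20$ and strictly convex boundary.
\end{thm}

The theorem assumes nothing about $K_{\pa M}$, the volume, the diameter or any injectivity radius, and its constants do not depend on $n$.

\begin{rem}\label{rem:earlier}
The idea of making a boundary convex by a conformal change is due to F.-Y.~Wang \cite{Wa}, who used two-sided curvature bounds and a collar of definite width. Lierl and Sturm \cite{LS} and Han and Sturm \cite{HS} developed it for subsets of a given ambient space. Bormann and Tewodrose \cite{BT} obtain the conformal factor from a Robin problem under a Dynkin condition. These works control weighted Ricci curvature by means of a bounded factor.

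No uniformly bounded factor can work in Theorem \ref{thm:main} (Example \ref{ex:neck}). Also, a factor that decreases with the distance from $\pa M$ creates large negative curvature where $\pa M$ is sharply convex. We therefore build the factor from distances to \emph{interior} points. The key observation is that a point $o$ sees the boundary transversally up to distance $\sqrt{h(o)}$. Formula \eqref{eq:w} is a sup-convolution in the sense of Lasry and Lions \cite{LL}.
\end{rem}

\head{Local structure and stability.}
Consider a Gromov--Hausdorff convergence
\begin{equation}\label{eq:conv}
(M_i,\pa M_i)\to(N,N_0),\qquad M_i\in\ca M(n),
\end{equation}
with $N$ compact. We define $h$, $w$ and $\rho$ on $N$ as in Definition \ref{defn:scale}, with $N_0$ in place of $\pa M$. We call $x\in N_0$ \emph{thick} if
\[
\limsup_{y\to x}\frac{h(y)}{|x,y|}>0,
\]
and \emph{thin} otherwise. For the limit spaces of \cite{YZ2}, this agrees with the definition given there. Let $N_+$ be the complement in $N$ of the set of thin points.

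\begin{thm}\label{thm:limit}
Under \eqref{eq:conv}, the following hold.
\begin{enumerate}
\item $N_+=\{\rho>0\}$. Thus $N_+$ is open, and if $x$ is thin, then $h(y)\le|x,y|^2$ for all $y\in N$.
\item Each component of $N_+$, with the length element $\rho^{-1}ds$, is a complete Alexandrov space with curvature $\ge-20$ and dimension $\le n$.
\item At each $x\in N_+$, the space $N$ has a unique tangent cone, and a neighborhood of $x$ is homeomorphic to this cone.
\item If $N$ has no thin point and $\dim N=n$, then $M_i$ is homeomorphic to $N$ for all large $i$.
\end{enumerate}
\end{thm}

With a lower bound on $K_{\pa M_i}$, conical neighborhoods of thick points were obtained in \cite[Theorem 1.3]{YZ2}.

\begin{cor}\label{cor:finite}
Fix $s\in(0,1/2]$ and $d,v>0$. Consider those $M\in\ca M(n)$ with $\diam M\le d$ in which every ball of radius $s$ contains a point at distance $\ge2s^2$ from $\pa M$. This class is Gromov--Hausdorff precompact and has uniformly bounded Betti numbers. Its members with $\vol M\ge v$ fall into finitely many homeomorphism types.
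\end{cor}

\head{Obstruction to collapse.}
The next result holds on all of $\ca M(n)$, thin parts included. We write $D(M)$ for the double of $M$ and $\|\cdot\|$ for the simplicial volume.

\begin{thm}\label{thm:collapse}
For each $n$, the following hold for all $M\in\ca M(n)$.
\begin{enumerate}
\item For every $\e'>0$ there is $\e=\e(n,\e')>0$ such that, if the unit ball about $x$ in $M$ has volume $<\e$, then the unit ball about $x$ in $\hat M$ has volume $<\e'$.
\item There are $\e_n,C_n>0$ such that
\[
\|D(M)\|\le C_n\vol\{x\in M\mid \vol B(x,1)\ge\e_n\}.
\]
In particular, $\|D(M)\|\le C_n\vol M$.
\end{enumerate}
\end{thm}

By (1) and Theorem \ref{thm:main}, a manifold that collapses locally in $\ca M(n)$ also collapses locally with convex boundary and a lower curvature bound. From (2) we obtain an affirmative answer to the last problem of \cite{YZ2}.

\begin{cor}\label{cor:problem}
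Given $n$, $\kappa$ and $\lambda$, there is $\e>0$ with the following property. If a compact $n$-manifold $M$ satisfies $K_M\ge\kappa$ and $\Pi_{\pa M}\ge-\lambda$, and all its unit balls have volume $<\e$, then $\|D(M)\|=0$.
\end{cor}

For orientable $M$ of dimension three, geometrization and \cite{So} then show that $D(M)$ is a connected sum of graph manifolds.

Our method controls the geometry near $x$ only at the scale $\rho(x)$. In particular, we have not been able to settle the following question, and Theorem \ref{thm:limit} assumes the convergence \eqref{eq:conv}.

\begin{prob}\label{prob:compact}
Is $\{M\in\ca M(n)\mid\diam M\le d\}$ precompact in the Gromov--Hausdorff topology?
\end{prob}

The analogous question for Ricci curvature has a negative answer (Example \ref{ex:ricci}).

\medskip
Section \ref{sec:prelim} collects the tools that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:convex}, Theorem \ref{thm:limit} and Corollary \ref{cor:finite} in Section \ref{sec:limit}, and Theorem \ref{thm:collapse} and Corollary \ref{cor:problem} in Section \ref{sec:collapse}. Section \ref{sec:ex} contains the two examples.

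\section{Preliminaries}\label{sec:prelim}

\head{Notations and conventions.}
\begin{itemize}
\item $|x,y|$ is the length distance and $B(x,r)$ is the closed ball.
\item $\nu$ is the outward unit normal and $\Pi(v,v)=\langle\nabla_v\nu,v\rangle$. Thus a Euclidean ball has $\Pi>0$.
\item A \emph{geodesic} is a unit speed curve with zero acceleration. A \emph{shortest path} of $M$ is parametrized by arclength. It is of class $C^1$ \cite{AA}, and it is a geodesic as long as it stays in $\inte M$.
\item $C$ denotes positive constants depending only on $n$.
\end{itemize}

\head{Conformal changes.}
Let $f>0$ be smooth and let $e_1,e_2$ be $g$-orthonormal. The sectional curvature of $f^{-1}g$ on the plane spanned by $e_1,e_2$ is
\begin{equation}\label{eq:confK}
fK(e_1,e_2)+\frac12\sum_{a=1}^2\nabla^2f(e_a,e_a)
-\frac1{4f}\Bigl(|\nabla f|^2+\sum_{a=1}^2df(e_a)^2\Bigr).
\end{equation}
A principal curvature $k$ of the boundary becomes
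\begin{equation}\label{eq:confPi}
\sqrt f\,\Bigl(k-\frac{\pa_\nu f}{2f}\Bigr).
\end{equation}

\head{Comparison and smoothing.}
We need two standard consequences of the second variation formula.

\begin{lem}\label{lem:hess}
Let $M\in\ca M(n)$.
\begin{enumerate}
\item If $\gamma:[0,\ell]\to M$ is a geodesic with $\gamma((0,\ell))\subset\inte M$, then $h(\gamma(t))-t^2/2$ is concave on $[0,\ell]$.
\item Let $\gamma:[0,\ell]\to\inte M$ be a shortest path from $o$ to $x$ with $\ell\le1$. Then there is a smooth function $u\ge|o,\cdot|^2$ near $x$ with
\[
u(x)=\ell^2,\qquad\nabla u(x)=2\ell\dot\gamma(\ell),\qquad\nabla^2u(x)\le(2\coth1)\,g.
\]
\end{enumerate}
\end{lem}

Here and below, $\ell\dot\gamma(\ell)$ means $0$ when $\ell=0$.

\begin{proof}
(1) Let $y=\gamma(t_0)$ with $0<t_0<\ell$, and let $\sigma:[0,s]\to M$ be a shortest path from $\pa M$ to $y$. Let $E$ be the parallel field along $\sigma$ whose value at $y$ is the component of $\dot\gamma(t_0)$ normal to $\sigma$. Vary $\sigma$ so that its initial point stays in $\pa M$, its endpoint moves along $\gamma$, and the normal part of the variation field is $e^{t-s}E(t)$. By \eqref{eq:class}, the second variation of length is at most
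\[
|E|^2\Bigl(e^{-2s}+\int_0^s2e^{2(t-s)}\,dt\Bigr)=|E|^2\le1.
\]
Hence $\dist(\gamma(t),\pa M)$ has at $t_0$ a smooth upper support function with second derivative $\le1$. This gives the concavity, and taking the minimum with $1$ preserves it.

(2) Put $c(t):=\gamma(\ell t)$ for $t\in[0,1]$, and $a(t):=\sinh(\ell t)/\sinh\ell$, with $a(t):=t$ if $\ell=0$. For small $v\in T_xM$, let $V$ be the parallel field along $c$ with $V(1)=v$. Define $u(\exp_xv)$ as the energy $\int_0^1|\dot c_v|^2dt$ of the curve $c_v(t):=\exp_{c(t)}(a(t)V(t))$. Then $u\ge|o,\cdot|^2$, and the first variation gives $\nabla u(x)$. The second variation gives
\[
\nabla^2u(v,v)\le2|v|^2\int_0^1(\dot a^2+\ell^2a^2)\,dt=2\ell\coth\ell\,|v|^2\le2\coth1\,|v|^2.\qedhere
\]
\end{proof}

We say that a continuous function $f$ satisfies $\nabla^2f\ge-Ag$ if $f(\gamma(t))+At^2/2$ is convex along every geodesic $\gamma$. This holds if $f$ has at each point a smooth lower support function whose Hessian there is $\ge-Ag$.

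\begin{lem}[cf.\ \cite{GW}]\label{lem:smooth}
Suppose that $\nabla^2f\ge-Ag$ on an open set $U$ without boundary points, and let $Q\subset U$ be compact. On a neighborhood of $Q$ there are smooth functions $f_j$, converging uniformly to $f$, with $\nabla^2f_j\ge-(A+o(1))g$.

If $x_j\in Q$ converges to $x$, then $\nabla f_j(x_j)$ is bounded. Each of its limit points is a convex combination of limits of $\nabla f(y_k)$, where the $y_k\to x$ are points of differentiability of $f$.
\end{lem}

\begin{proof}
Take the Riemannian convolutions of $f$. For $A=0$, the Hessian estimate is proved in \cite{GW}. The general case follows locally by adding a smooth function with Hessian slightly larger than $Ag$, because convolution is linear and converges in $C^2$ on smooth functions.

Uniformly convergent functions with a common lower Hessian bound are locally uniformly Lipschitz, and limits of their gradients are subgradients of the limit function. The subdifferential of a semiconvex function is the convex hull described in the statement.
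\end{proof}

\head{Alexandrov spaces.}
We use the following known results on finite dimensional Alexandrov spaces with curvature $\ge-20$. Compact Riemannian manifolds with $K\ge-20$ and convex boundary are examples.

\begin{thm}[\cite{BGP}]\label{thm:BGP}
The Bishop--Gromov inequality holds for such spaces, and they have a unique tangent cone at each point. A pointed sequence of $n$-dimensional spaces subconverges to a space of the same kind with dimension $\le n$. The limit has dimension $n$ if the unit balls about the base points have volume bounded away from $0$.

An $n$-dimensional space has $(n,\delta)$-strained points for every $\delta>0$. If $\delta$ is small in terms of $n$, such a point has a neighborhood homeomorphic to $\R^n$.
\end{thm}

\begin{thm}[\cite{Pr}, cf.\ \cite{Ka}]\label{thm:Perelman}
Every point has a neighborhood homeomorphic to its tangent cone. The double of a space with boundary has the same lower curvature bound. If compact $n$-dimensional spaces $X_i$ converge to a compact $n$-dimensional space $X$, then $X_i$ is homeomorphic to $X$ for large $i$.
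\end{thm}

\begin{thm}[Margulis lemma]\label{thm:Margulis}
There is $r_n\in(0,1/8)$ such that, in every compact $n$-dimensional space $X$ as above, the fundamental group of each open ball of radius $2r_n$ has virtually nilpotent image in $\pi_1(X)$.
\end{thm}

Theorem \ref{thm:Margulis} is \cite[Corollary 11.17]{BGT} applied to the universal cover of $X$. The packing hypothesis required there follows from the Bishop--Gromov inequality.

\section{Convexification}\label{sec:convex}

In this section we fix $M\in\ca M(n)$ and prove Theorem \ref{thm:main}.

The function $w$ is continuous, and $h\le w\le1$. It is also positive on $\pa M$, because a point $o$ at small distance $t$ along the inward normal at $x$ gives $w(x)\ge t-t^2$. Hence
\[
m:=\min_Mw>0.
\]
We call a point $o$ attaining the maximum in \eqref{eq:w} a \emph{center} of $x$. The following lemma is the heart of the proof.

\begin{lem}\label{lem:center}
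Let $o$ be a center of $x\in M$, and let $\gamma:[0,\ell]\to M$ be a shortest path from $o$ to $x$. Then $\ell^2<h(o)\le1$, and the following hold.
\begin{enumerate}
\item $\gamma([0,\ell))\subset\inte M$. In particular, $\gamma$ is a geodesic.
\item $h(\gamma(\ell-t))\ge t(\ell+t)/2$ for $0\le t\le\ell$.
\item $w(x)-h(x)\le\ell$ and $\ell^2\le8w(x)$.
\item If $h$ is smooth near $x$, then
\[
-\langle\ell\dot\gamma(\ell),\nabla h\rangle\ge w(x)+\frac{\ell^2}2-h(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of a center,
\begin{equation}\label{eq:center}
h(o)=w(x)+\ell^2>\ell^2.
\end{equation}
If $\ell=0$, then $w(x)=h(x)$ and all assertions are trivial. Assume $\ell>0$, and put $\phi:=h\circ\gamma$.

(1) Suppose that $\gamma$ first meets $\pa M$ at a time $s<\ell$. Then $s>0$, and Lemma \ref{lem:hess}(1) applies on $[0,s]$. Since $\gamma$ is $C^1$ and $h$ is smooth near $\pa M$, the function $\phi$ is differentiable at its minimum point $s$. Hence $\phi'(s)=0$, and concavity gives
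\[
h(o)=\phi(0)\le\phi(s)-s\phi'(s)+\frac{s^2}2=\frac{s^2}2<\ell^2.
\]
This contradicts \eqref{eq:center}.

(2) By (1), the function $\phi(t)-t^2/2$ is concave on $[0,\ell]$. Since $\phi(0)\ge\ell^2$ and $\phi(\ell)\ge0$, we have
\[
\phi(\ell-t)\ge\frac t\ell\,\phi(0)-\frac{t(\ell-t)}2\ge\frac{t(\ell+t)}2.
\]

(3) The first inequality follows from $w(x)\le h(o)\le h(x)+\ell$. For the second, use the midpoint of $\gamma$ as a competitor in \eqref{eq:w}. By (2),
\[
w(x)\ge\phi(\ell/2)-\frac{\ell^2}4\ge\frac{3\ell^2}8-\frac{\ell^2}4=\frac{\ell^2}8.
\]

(4) Concavity gives $\phi(0)\le\phi(\ell)-\ell\phi'(\ell)+\ell^2/2$. Now substitute \eqref{eq:center} for $\phi(0)$.
\end{proof}

Choose $t_0\in(0,m^2/16)$ so small that the normal exponential map of $\pa M$ is a diffeomorphism onto $\{h<t_0\}$.

\begin{lem}\label{lem:w}
On $\inte M$ we have $\nabla^2w\ge-(2\coth1)\,g$. At each point of $\inte M$ where $w$ is differentiable,
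\begin{align}
|\nabla w|^2&\le32\,w,\label{eq:grad}\\
\langle\nabla w,\nabla h\rangle&\ge2w+\frac{m^2}8\qquad\text{if }h<t_0.\label{eq:flux}
\end{align}
\end{lem}

\begin{proof}
Let $x\in\inte M$, and take $o$, $\gamma$ and $\ell$ as in Lemma \ref{lem:center}. The whole of $\gamma$ lies in $\inte M$, so Lemma \ref{lem:hess}(2) provides a function $u$. Near $x$,
\[
w\ge h(o)-|o,\cdot|^2\ge h(o)-u,
\]
with equality at $x$. This proves the Hessian bound.

If $w$ is differentiable at $x$, it follows that $\nabla w(x)=-2\ell\dot\gamma(\ell)$. Then \eqref{eq:grad} is Lemma \ref{lem:center}(3). If moreover $h(x)<t_0$, the same lemma gives $\ell\ge m-t_0\ge m/2$. By Lemma \ref{lem:center}(4),
\[
\langle\nabla w,\nabla h\rangle\ge2w+\ell^2-2h\ge2w+\frac{m^2}4-\frac{m^2}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\rho$ is locally Lipschitz on $\inte M$, and $|\nabla\rho|\le\sqrt8$ almost everywhere by \eqref{eq:grad}. Hence $\rho$ is $3$-Lipschitz on $M$.

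Fix $0<t<t_0$, and put $M_t:=\{h\ge t\}$. This is a compact smooth domain in $\inte M$ with outward normal $\nu=-\nabla h$. Its second fundamental form is the restriction of $-\nabla^2h$, which is $\ge-1$ by Lemma \ref{lem:hess}(1).

Apply Lemma \ref{lem:smooth} to $w$ and $Q=M_t$, and call the approximations $w_j$. The conditions \eqref{eq:grad} and \eqref{eq:flux} are closed, and they are convex in the gradient. They therefore hold for all limit points of the gradients of the $w_j$. Note that $2\coth1<2.63$. By compactness, for all large $j$ we have
\begin{gather*}
0<w_j\le1.05,\qquad\nabla^2w_j\ge-2.7\,g,\qquad|\nabla w_j|^2\le32.4\,w_j\qquad\text{on }M_t,\\
-\pa_\nu w_j>2w_j\qquad\text{on }\pa M_t.
\end{gather*}
By \eqref{eq:confK}, the sectional curvature of $w_j^{-1}g$ is at least
\[
-w_j-2.7-\frac{|\nabla w_j|^2}{2w_j}\ge-1.05-2.7-16.2>-20.
\]
By \eqref{eq:confPi}, the boundary $\pa M_t$ is strictly convex for $w_j^{-1}g$.

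The normal collar provides diffeomorphisms $F_t:M\to M_t$ that converge to the identity in $C^1$ as $t\to0$. If $j=j(t)$ is large enough, the metrics $F_t^*(w_j^{-1}g)$ converge uniformly to $w^{-1}g$. Their distance functions converge to that of $\hat M$. Hence $\hat M$ has curvature $\ge-20$.
\end{proof}

We write $\hat d$, $\hat B$ and $\hvol$ for the distance, the balls and the volume of $\hat M$. The next lemma compares the two geometries.

\begin{lem}\label{lem:compare}
For $x,y\in M$, we have
\begin{enumerate}
\item $|x,y|\le\hat d(x,y)$ and $|\log\rho(x)-\log\rho(y)|\le3\hat d(x,y)$;
\item $\hat d(x,\pa M)\le2\rho(x)$ if $\rho(x)\le1/6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\rho\le1$ and $\rho$ is $3$-Lipschitz. For (2), a $g$-shortest path from $x$ to $\pa M$ has length $h(x)\le\rho(x)^2\le\rho(x)/6$. Therefore $\rho\ge\rho(x)/2$ along it, and its length in $\hat M$ is at most $2\rho(x)$.
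\end{proof}

\section{Structure of limit spaces}\label{sec:limit}

Consider the convergence \eqref{eq:conv}, and let $h_i$, $w_i$ and $\rho_i$ be the functions of Definition \ref{defn:scale} for $M_i$. They are defined in terms of distances alone, so they converge uniformly to $h$, $w$ and $\rho$. In particular, $\rho$ is $3$-Lipschitz on $N$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(1) If $x\notin N_0$, then $w(x)\ge h(x)>0$. If $x$ is thick, then $h(y)>|x,y|^2$ for some $y$, and again $w(x)>0$.

Conversely, let $x\in N_0$ with $w(x)>0$. Take $x_i\in\pa M_i$ converging to $x$, centers $o_i$ of $x_i$, and shortest paths $\gamma_i$ from $o_i$ to $x_i$. By Lemma \ref{lem:center}(3), their lengths are at least $w_i(x_i)$. A subsequence therefore converges to a shortest path $\gamma$ of length $\ell>0$ ending at $x$. Lemma \ref{lem:center}(2) gives $h(\gamma(\ell-t))\ge t\ell/2$, so $x$ is thick.

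Thus $N_+=\{\rho>0\}$. At a thin point $x$ we have $w(x)=0$, which is the asserted inequality.

(2) Let $U$ be a component of $N_+$, and let $\hat d$ be the length metric on $U$ defined by $\rho^{-1}ds$. The function $\log\rho$ is $3$-Lipschitz for $\hat d$. Hence every $\hat d$-bounded set lies in a compact set $\{\rho\ge c\}$ with $c>0$, and $(U,\hat d)$ is complete and locally compact.

Fix $x\in U$ and $x_i\in M_i$ converging to $x$. We claim that
\begin{equation}\label{eq:hatconv}
(\hat M_i,x_i)\to(U,\hat d,x)
\end{equation}
in the pointed Gromov--Hausdorff topology. For each $R$, there is $c>0$ such that the thickness scale is $\ge c$ on the $R$-balls of all these spaces, for large $i$. If $\rho(y)\ge c$ and $|y,z|\le s\le c/100$, the Lipschitz bound gives
\begin{equation}\label{eq:local}
\hat d(y,z)=\bigl(1+O(s/c)\bigr)\frac{|y,z|}{\rho(y)},
\end{equation}
both in $N$ and in $M_i$, with an absolute implied constant.

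Take a curve in one of these balls, of bounded length for the new metric. Cut it into arcs of original length at most $s/2$, so that the number of arcs is bounded independently of $i$. Transfer the division points to the other space by the Gromov--Hausdorff approximations, and join consecutive points by shortest paths. By \eqref{eq:local}, the length for the new metric increases at most by a factor $1+O(s/c)$ and an additive error that tends to $0$ as $i\to\infty$. This works in both directions. Letting $i\to\infty$ and then $s\to0$ proves \eqref{eq:hatconv}.

Now (2) follows from Theorems \ref{thm:main} and \ref{thm:BGP}.

(3) By \eqref{eq:local}, the spaces $N$ and $(U,\hat d)$ have the same topology near $x$, and the same blow-up limits at $x$ up to scaling. Apply Theorems \ref{thm:BGP} and \ref{thm:Perelman}.

(4) Here $\rho$ has a positive minimum on $N$. Hence the $\hat M_i$ have uniformly bounded diameter and converge to $(N,\hat d)$, which is $n$-dimensional. The conclusion follows from Theorem \ref{thm:Perelman}.
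\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The hypothesis gives $w\ge2s^2-s^2$, so $s\le\rho\le1$. The identity $M\to\hat M$ is therefore $s^{-1}$-bi-Lipschitz, with $\diam\hat M\le d/s$ and $\hvol\,\hat M\ge\vol M$.

The covering numbers of $\hat M$, and hence of $M$, are uniformly bounded, which gives precompactness. The Betti numbers of a compact Alexandrov space are bounded in terms of its dimension, diameter and lower curvature bound \cite{LiS}. Finiteness follows from Theorems \ref{thm:BGP} and \ref{thm:Perelman} by compactness.
\end{proof}

\section{Obstruction to collapse}\label{sec:collapse}

\head{Thin parts are collapsed.}
The conformal change expands the region where $\rho$ is small. We first show that this region is nevertheless collapsed in $\hat M$.

\begin{lem}\label{lem:thin}
For every $\e'>0$ there is $c=c(n,\e')>0$ such that, if $M\in\ca M(n)$ and $\hvol\,\hat B(x,1)\ge\e'$, then
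\[
\rho(x)\ge c\qquad\text{and}\qquad\vol B(x,1)\ge(ce^{-3})^n\e'.
\]
\end{lem}

\begin{proof}
Suppose that there are $x_i\in M_i$ with $\hvol\,\hat B(x_i,1)\ge\e'$ and $\rho_i(x_i)\to0$. By Theorem \ref{thm:BGP}, a subsequence of $(\hat M_i,x_i)$ converges to an $n$-dimensional Alexandrov space. Take an $(n,\delta)$-strained point of the limit with $\delta$ small, and let $y_i\in\hat M_i$ converge to it. There is $r>0$ such that, for large $i$, all points of $\hat B(y_i,r)$ are $(n,2\delta)$-strained. These points have Euclidean neighborhoods, so $\hat d(y_i,\pa M_i)\ge r$.

On the other hand, $\hat d(x_i,y_i)$ is bounded. Lemma \ref{lem:compare} gives $\rho_i(y_i)\to0$, and then $\hat d(y_i,\pa M_i)\to0$. This contradiction proves the first inequality.

By Lemma \ref{lem:compare}(1), we have $\hat B(x,1)\subset B(x,1)$ and $\rho\ge ce^{-3}$ on $\hat B(x,1)$. Since $d\vol=\rho^n\,d\hvol$, the second inequality follows.
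\end{proof}

\head{A local isolation theorem.}
The next proposition is a localized form of Gromov's isolation theorem. The method, which uses a nerve map and amenable subgroups, is his \cite{Gr}. We give the proof because we need the local form and because our metric is only continuous.

\begin{prop}\label{prop:isolation}
There is $\e_0=\e_0(n)>0$ with the following property. Let $X$ be a closed connected smooth $n$-manifold with a continuous Riemannian metric, and suppose that $X$ is an Alexandrov space with curvature $\ge-20$. Then
\[
\|X\|\le C\vol\{x\in X\mid\vol B(x,1)\ge\e_0\}.
\]
\end{prop}

\begin{proof}
Passing to the orientation cover at most doubles the volumes of balls. After adjusting $\e_0$, we may thus assume that $X$ is oriented.

\head{Step 1. A map to the nerve.}
Let $r=r_n$ be as in Theorem \ref{thm:Margulis}. Take a maximal $r$-separated set $\{x_i\}_{i\in I}$, and let $U_i$ be the open ball of radius $2r$ about $x_i$. By the Bishop--Gromov inequality, each $U_i$ meets at most $C$ others.

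Realize the nerve $L$ of this cover in the standard simplex of $\R^I$. Normalizing the functions $\max\{2r-|x_i,\cdot|,0\}$ to have sum $1$, we obtain a $C$-Lipschitz map $\Phi:X\to L$ whose $i$-th coordinate vanishes outside $U_i$.

For a Lipschitz map $\Psi:X\to L$ and a simplex $\sigma$ of $L$, put
\[
V(\Psi,\sigma):=\int_{\Psi^{-1}(\mathring\sigma)}J\Psi\,d\vol,
\]
where $J\Psi$ is the $n$-dimensional Jacobian. For each vertex $i$ of $\sigma$, we have $V(\Phi,\sigma)\le C\vol U_i$.

We push $\Phi$ into the $n$-skeleton by the projections of Federer and Fleming \cite{FF}. Suppose that the current map $\Psi$ takes values in the $k$-skeleton with $k>n$, and let $\sigma$ be a $k$-simplex. For $z$ in the concentric simplex of half the size, the radial projection $p_z:\sigma\setminus\{z\}\to\pa\sigma$ has derivative at most $C/|y-z|$ at $y$. Since $k>n$, the average of $|y-z|^{-n}$ over $z$ is at most $C$, and the image of $\Psi$ has measure zero in $\sigma$. We can therefore choose $z$ outside this compact image such that
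\[
\int_{\Psi^{-1}(\mathring\sigma)}J(p_z\circ\Psi)\,d\vol\le C\,V(\Psi,\sigma).
\]
Doing this in all $k$-simplices gives a Lipschitz map into the $(k-1)$-skeleton.

The dimension of $L$ and the number of simplices at each vertex are at most $C$. After at most $C$ steps we reach a Lipschitz map $\Psi$ into the $n$-skeleton such that, for some $C_1=C_1(n)$,
\[
V(\Psi,\tau)\le C_1\vol U_i
\]
for every $n$-simplex $\tau$ and every vertex $i$ of $\tau$.

Let $v_n$ be the volume of an $n$-simplex of $L$, and assume $\e_0\le v_n/C_1$. If some vertex $i$ of $\tau$ has $\vol U_i<\e_0$, the area formula shows that $\Psi$ omits an interior point of $\tau$. We project from that point to $\pa\tau$, and still call the resulting map $\Psi$.

The remaining $n$-simplices have $\vol U_i\ge\e_0$ at all their vertices. Since $U_i\subset B(x,1)$ for every $x\in U_i$, and the cover has bounded multiplicity, we obtain
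\begin{equation}\label{eq:jac}
\int_XJ\Psi\,d\vol\le C\vol\{x\in X\mid\vol B(x,1)\ge\e_0\}.
\end{equation}
Each projection moves a point within its closed simplex. Hence the $i$-th coordinate $\psi_i$ of $\Psi$ still vanishes outside $U_i$.

\head{Step 2. Bounded cohomology.}
We may assume $\|X\|>0$. Let $\Gamma:=\pi_1(X)$, and let $\tilde X$ be the universal cover. Let $S$ be the disjoint union over $i$ of the sets of components of the preimage of $U_i$ in $\tilde X$. The $\psi_i$ lift to a $\Gamma$-equivariant Lipschitz partition of unity $\{\psi_s\}_{s\in S}$ on $\tilde X$.

By Theorem \ref{thm:Margulis}, the stabilizers of the action of $\Gamma$ on $S$ are amenable. Therefore the bounded alternating $\Gamma$-invariant functions on $S^{k+1}$, $k\ge0$, compute the bounded cohomology $H_b^*(\Gamma;\R)\cong H_b^*(X;\R)$ isometrically. By duality, there is a class in $H_b^n(X;\R)$ of norm $1/\|X\|$ that takes the value $1$ on the fundamental class. For these facts see \cite{Gr} and \cite[Chapters 4--7]{Fr}. We represent this class by an alternating invariant cocycle
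\[
b:S^{n+1}\to\R,\qquad\sup|b|\le2/\|X\|.
\]

To a smooth singular $k$-simplex $\alpha$ of $\tilde X$, we assign the chain
\[
\sum_{(s_0,\dots,s_k)\in S^{k+1}}\Bigl(\int_\alpha\psi_{s_0}\,d\psi_{s_1}\wedge\dots\wedge d\psi_{s_k}\Bigr)\,(s_0,\dots,s_k).
\]
By Stokes' formula and $\sum_s\psi_s=1$, this defines an equivariant chain map to $\R[S^{*+1}]$ that preserves the augmentation. The source consists of free $\R\Gamma$-modules and the target is acyclic, so any two such maps are equivariantly chain homotopic. The comparison map to $H^n(X;\R)$ is induced by one of them, namely by an equivariant map $\tilde X\to S$ applied to vertices. Consequently the form
\[
\omega:=\sum_{(s_0,\dots,s_n)}b(s_0,\dots,s_n)\,\psi_{s_0}\,d\psi_{s_1}\wedge\dots\wedge d\psi_{s_n}
\]
descends to $X$ and satisfies $\int_X\omega=1$.

On the preimage of the $(n-1)$-skeleton, $\omega$ vanishes almost everywhere. On the preimage of an open $n$-simplex, it is locally a value of $b$ times the pull-back of the volume form of total mass $1$. Hence
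\[
1=\int_X\omega\le\frac{2}{v_n\|X\|}\int_XJ\Psi\,d\vol.
\]
Together with \eqref{eq:jac}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Assertion (1) is the second inequality of Lemma \ref{lem:thin}.

For (2), let $X$ be the double of $\hat M$. It is the manifold $D(M)$ with a continuous Riemannian metric, and it has curvature $\ge-20$ by Theorems \ref{thm:main} and \ref{thm:Perelman}. The folding map $X\to\hat M$ is $1$-Lipschitz and at most two-to-one. Proposition \ref{prop:isolation} therefore gives
\[
\|D(M)\|\le C\,\hvol\,T,\qquad T:=\{x\in M\mid\hvol\,\hat B(x,1)\ge\e_0/2\}.
\]
Apply Lemma \ref{lem:thin} with $\e'=\e_0/2$, and put $\e_n:=(ce^{-3})^n\e_0/2$. Every $x\in T$ satisfies $\rho(x)\ge c$ and $\vol B(x,1)\ge\e_n$. Hence
\[
\hvol\,T\le c^{-n}\vol\{x\in M\mid\vol B(x,1)\ge\e_n\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:problem}]
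We may assume that $M$ is connected and has nonempty boundary, since closed components are covered by Gromov's isolation theorem \cite{Gr}. Put $\mu:=\max\{1,\sqrt{|\kappa|},|\lambda|\}$. Then $(M,\mu^2g)\in\ca M(n)$, and its unit balls have volume $<\mu^n\e$. Take $\e:=\mu^{-n}\e_n$ and apply Theorem \ref{thm:collapse}(2).
\end{proof}

\section{Examples}\label{sec:ex}

The first example shows that $\ca M(n)$ has limits that do not occur in \cite{YZ2}, and that the conformal factor in Theorem \ref{thm:main} cannot be uniformly bounded.

\begin{ex}\label{ex:neck}
For small $t>0$, let $M^t\subset\R^3$ be a smooth compact solid of revolution $\{x^2+y^2\le f_t(z)^2\}$ with
\[
f_t(z)=t+\frac{z^2}4\quad\text{for }|z|\le1,\qquad f_t''\le1\quad\text{where }f_t>0.
\]
We close up the two ends by caps that converge as $t\to0$. The principal curvatures of the boundary are $-f_t''(1+f_t'^2)^{-3/2}$ and a positive number, so $M^t\in\ca M(3)$. Along the neck $z=0$, however, $K_{\pa M^t}=-1/(2t)$.

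The limit consists of two solids joined at one thin point, where the tangent cone is a line. A three-dimensional Alexandrov space has no cut point. Hence the $M^t$ are not uniformly bi-Lipschitz homeomorphic to Alexandrov spaces with a common lower curvature bound.
\end{ex}

The second example concerns the Ricci version of Problem \ref{prob:compact}.

\begin{ex}\label{ex:ricci}
Let $n\ge3$, and let $(B,g_B)$ be any closed Riemannian manifold of dimension $n-1$. For large $a$, put
\[
M_a:=B\times[-a^{-3},a^{-3}],\qquad g_a:=dy^2+\cos^2(ay)\,g_B.
\]
The mixed Ricci curvatures vanish, and $\operatorname{Ric}(\pa_y,\pa_y)=(n-1)a^2$. For a $g_a$-unit vector $v$ tangent to $B$,
\[
\operatorname{Ric}(v,v)=\operatorname{Ric}_B(v,v)+a^2-(n-2)a^2\tan^2(ay).
\]
Thus $\operatorname{Ric}>0$ for large $a$. Moreover, $|\Pi_{\pa M_a}|=a\tan(a^{-2})\to0$ and $M_a\to B$ as $a\to\infty$.

Closed $(n-1)$-manifolds of diameter $\le1$ do not form a precompact class. Hence neither do the compact $n$-manifolds with $\operatorname{Ric}>0$, $|\Pi|\le1$ and diameter $\le2$. In particular, the Ricci precompactness theorem attributed to \cite{Wo} in the survey \cite{Pe} fails as stated there, without a hypothesis on the intrinsic curvature of the boundary.
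\end{ex}

\end{document}
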